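\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{qR}{Ringel's question}
\newtheorem*{qK}{Kinser's question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
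\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gl}{Gl}

\begin{document}
\title{Existence and abundance of tree modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel asked whether every root of a quiver is the dimension vector of a tree module, and of more than one if the root is imaginary. Kinser asked whether the number of tree modules is at least the value of the Kac polynomial at one. Working over $\C$, we answer Ringel's question positively for all roots, Schur or not, of every loop-free quiver in which adjacent vertices are joined by at least two arrows. We answer Kinser's question positively for every indivisible root whose indecomposables are all Schurian, and for every dimension vector with entries at most two. The first result rests on a nilpotency property of conormal spaces, the second on intersection theory applied to Belitskii's algorithm. Both questions remain open for general wild quivers.
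\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background and Motivation}
An indecomposable quiver representation of total dimension $n$ has at least $n-1$ nonzero matrix entries in any basis. It is a \emph{tree module} if this minimum is attained. Let $t_Q(\alpha)$ be the number of isomorphism classes of tree modules of dimension vector $\alpha$, and let $a_\alpha(q)=\sum_i c_iq^i$ be the Kac polynomial.

Kac conjectured that the indecomposables of dimension $\alpha$ fall into affine cells, $c_i$ of them of dimension $i$ \cite{Ka83}. Kinser and Weist conjectured that each cell can be taken to be a linear family of deformations of a tree module \cite{KW}. Any result of this kind requires a sufficient supply of tree modules, and that supply is the subject of two older questions.

\begin{qR}[{\cite[p.~472]{Ri98}}]
Is $t_Q(\alpha)\geq 1$ for every root $\alpha$, and $t_Q(\alpha)\geq 2$ for every imaginary root?
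\end{qR}

\begin{qK}[{\cite[\S4]{Kin13}}]
Is $t_Q(\alpha)\geq a_\alpha(1)$ for every dimension vector $\alpha$?
\end{qK}

Ringel proved that exceptional modules are tree modules \cite{Ri98}. Weist answered Ringel's question for generalized Kronecker quivers \cite{We10} (see also \cite{Ri13}), and for imaginary Schur roots and isotropic roots of acyclic quivers \cite{We12}. For other roots the usual tool is Ringel's universal extension functor, which does not reach all of them \cite{Wi09}.

Kinser checked his inequality for affine quivers, and for loop quivers up to dimension six \cite{Kin13}. Franzen and Weist proved equality when all lifts of $\alpha$ to the universal cover are exceptional \cite{FW}. The cells constructed in \cite{KW} give the inequality for several families of roots, among them $(2;1,\dots,1)$ on the subspace quivers. That paper singles out the roots of \emph{Schur level one}, whose indecomposables all have trivial endomorphism ring, as the next class to study.

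\subsection{Results}
The ground field is $\C$ throughout. A \emph{simple edge} of $Q$ is a pair of vertices joined by exactly one arrow.

\begin{thmA}
Let $Q$ be a quiver without loops and without simple edges. Then $t_Q(\alpha)\geq 1$ for every root $\alpha$, and $t_Q(\alpha)\geq 2$ for every imaginary root $\alpha$.
\end{thmA}

Oriented cycles are allowed, so this covers all symmetric quivers without loops. In fact only the support of the minimal vector in the Weyl group orbit of $\alpha$ needs to be free of simple edges (Theorem \ref{thm:ringel}).

\begin{thmB}
Let $Q$ be a quiver and $\alpha$ a dimension vector. Then $t_Q(\alpha)\geq a_\alpha(1)$ in each of the following cases.
\begin{enumerate}[(1)]
\item $\alpha$ is an indivisible root of Schur level one.
\item Every lift of $\alpha$ to the universal cover is a real root or an indivisible root of Schur level one.
\item All entries of $\alpha$ are at most two.
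\item $Q$ has no loops and $\alpha$ is conjugate under the Weyl group to a root $\alpha_0$ with entries at most one. Here equality holds, and both sides count the spanning trees of the support of $\alpha_0$.
\end{enumerate}
\end{thmB}

Section \ref{sec:reduction} sets up the matrix reduction that produces all our tree bases. In Section \ref{sec:homological} we show that an indecomposable is a tree module whenever the conormal space to its orbit acts nilpotently. This condition holds for real roots, and Theorem A follows by lifting imaginary roots to real roots of the universal cover.

Section \ref{sec:geometric} proves Theorem B(1). We run the reduction with every eigenvalue set to zero, and show that doing so loses no class in the Chow group of the space of indecomposables. A basis of cohomology thus forces the existence of as many tree modules, although no cell decomposition is available.

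Section \ref{sec:applications} completes the proofs. We do not settle either question in general, nor the conjectures of Kac and Kinser--Weist. Section \ref{sec:open} explains where our methods stop.

\section{Definitions and notation}
\subsection{Quiver representations}
Let $Q$ be a finite connected quiver, with source and target maps $s,t$. Fix a graded vector space $V=\bigoplus_{i\in Q_0}V_i$ of dimension vector $\alpha$ and put
\[
R_\alpha=\bigoplus_{a\in Q_1}\Hom(V_{s(a)},V_{t(a)}),\qquad \fg=\bigoplus_{i\in Q_0}\End(V_i).
\]
We regard the components $x_a$ of $x\in R_\alpha$ as endomorphisms of $V$. Then $R_\alpha$ is a $\fg$-bimodule, the group $\fg^\times$ acts by conjugation, and $\End(x)=\{\xi\in\fg\mid[\xi,x]=0\}$. A representation is \emph{Schurian} if $\End(x)=\C$.

Let $\langle-,-\rangle$ be the Euler form, $(-,-)$ its symmetrization, and $e_i$ the coordinate vectors. If $Q$ has no loops and $m_{ij}$ arrows join $i$ and $j$ in either direction, then $(\alpha,e_i)=2\alpha_i-\sum_jm_{ij}\alpha_j$. The Weyl group $W$ is generated by the reflections $s_i\alpha=\alpha-(\alpha,e_i)e_i$.

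Roots are positive unless stated otherwise. By Kac's theorem they are the dimension vectors of indecomposables, and a real root has exactly one indecomposable \cite{Ka83}. Each imaginary root is $W$-conjugate to a \emph{fundamental} one, that is, to a nonzero vector $\alpha_0\geq0$ with connected support and $(\alpha_0,e_i)\leq 0$ for all $i$.

\subsection{Tree modules and coverings}\label{sec:cover}
The \emph{coefficient quiver} of a representation in a homogeneous basis has the basis as its vertex set and one arrow for each nonzero matrix entry. An indecomposable is a tree module if some coefficient quiver is a tree.

Let $\tQ\to Q$ be the universal cover. A \emph{lift} of $\alpha$ is a root of $\tQ$ that pushes down to $\alpha$. The pushdown functor preserves indecomposability. Two indecomposables have isomorphic pushdowns exactly when they differ by a deck transformation, and the tree modules of $Q$ are the pushdowns of those of $\tQ$; see \cite[Lemma 3.5]{Ga81} and \cite[\S3]{Kin13}. Together with \cite[Corollary 1.2]{FW}, this gives
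\begin{equation}\label{eq:cover}
t_Q(\alpha)=\sum_\beta t_{\tQ}(\beta),\qquad a_\alpha(1)=\sum_\beta a_\beta(1),
\end{equation}
where $\beta$ runs over the lifts of $\alpha$ up to deck transformations.

\subsection{Conormal spaces}\label{sec:conormal}
The space $R_\alpha^*=\bigoplus_a\Hom(V_{t(a)},V_{s(a)})$ is dual to $R_\alpha$ under $\langle y,e\rangle=\sum_a\tr(y_ae_a)$. Put $\mu(x,y)=\sum_a(x_ay_a-y_ax_a)\in\fg$. Since $\langle y,[\xi,x]\rangle=\tr(\xi\,\mu(x,y))$, the \emph{conormal space}
\[
C(x)=\{\eta\in R_\alpha^*\mid\mu(x,\eta)=0\}
\]
is the annihilator of $[\fg,x]$. It is a bimodule over $\End(x)$.

For $\lambda\in\C^{Q_0}$, the solutions of $\mu(x,y)=\lambda$ are the modules over the deformed preprojective algebra $\Pi^\lambda$. We use two facts about them.
\begin{enumerate}[(P1)]
\item Given $x$, a solution $y$ exists if and only if $\lambda\cdot\beta=0$ for the dimension vector $\beta$ of every direct summand of $x$ \cite[Theorem 3.3]{CB01}.
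\item If $i$ is loop-free and $\lambda_i\neq0$, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules that acts by $s_i$ on dimension vectors. Here $\lambda'\cdot\beta=\lambda\cdot s_i\beta$ for all $\beta$ \cite[Theorem 5.1]{CBH}.
\end{enumerate}

\section{Reduction to tree normal form}\label{sec:reduction}
This section is a version of Belitskii's algorithm \cite{Be00,Se00}. That the ones it produces join indecomposable summands without forming cycles is the principle behind the ``links'' of Xu and Zhang \cite{XZ}. We give the details because we need to control every intermediate step.

\subsection{Stages}
Suppose that $V=\bigoplus_jW_j\otimes\C^{m_j}$, where each $W_j$ is a graded space with a homogeneous basis. A \emph{strip} is a subspace $w\otimes\C^{m_j}$ with $w$ a basis vector of $W_j$. A \emph{block} is the subspace of $R_\alpha$ formed by the maps from one strip to another along one arrow.

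\begin{definition}
A \emph{stage} consists of such a decomposition, a total order on the strips, and a triple $(\fa,\fm,h)$ with the following properties.
\begin{enumerate}[(S1)]
\item $h=\bigoplus_jh_j\otimes\id\in R_\alpha$, and the coefficient quiver of each $h_j$ is a tree.
\item $\fa=\fs\oplus\fn$ is a subalgebra of $\fg$, where $\fs=\bigoplus_j\id\otimes M_{m_j}(\C)$ and $\fn$ is an ideal of $\fa$ mapping each strip into the sum of the earlier strips.
\item $\fm\subseteq R_\alpha$ is a sum of blocks and an $\fa$-subbimodule, and $[\fa,h]\subseteq\fm$.
\end{enumerate}
The connected group $H=\fa^\times/\C^\times$ then acts on the affine space $X=h+\fm$. The stage is \emph{terminal} if $\fm=0$. A \emph{normal form} of $x$ is a terminal stage with $h\cong x$ and $\fa=\End(h)$.
\end{definition}

If an indecomposable has a normal form, then $\fa$ is local. So $\fs=\C$, and (S1) shows that the representation is a tree module.

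\subsection{The reduction step}
\begin{lemma}\label{lem:step}
Given a stage with $\fm\neq0$, there is a block $\fb\cong\Hom(\C^{m_l},\C^{m_j})$ in $\fm$ with the following properties. Let $\fm'$ be the sum of the other blocks of $\fm$, and let $b\colon X\to\fb$ take $h+m$ to the $\fb$-component of $m$. Then the action of $H$ descends to $\fb$, in one of three ways:
\begin{enumerate}
\item[(R)] it is transitive;
\item[(E)] $j\neq l$, and it is the usual action of $\Gl_{m_j}\times\Gl_{m_l}$;
\item[(L)] $j=l$, and it is conjugation by $\Gl_{m_j}$.
\end{enumerate}
Every orbit in cases (R) and (E), and every nilpotent orbit in case (L), contains a point $b_0$ such that
\[
(\fa',\fm',h+b_0),\qquad\fa'=\{\xi\in\fa\mid[\xi,h+b_0]\in\fm'\},
\]
is again a stage. Its affine space is $b^{-1}(b_0)$ and its group is the stabilizer of $b_0$.
\end{lemma}

\begin{proof}
Fix an arrow having a block in $\fm$. Among its blocks in $\fm$ take those with the latest target strip, and among these let $\fb$ be the one with the earliest source strip. By (S2) we have $\fn\fm+\fm\fn\subseteq\fm'$, so $\fm'$ is a subbimodule.

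Let $\delta(n)$ be the $\fb$-component of $[n,h]$. Since $\fs$ commutes with $h$, the map $\delta\colon\fn\to\fb$ is a homomorphism of $\fs$-bimodules. As $\fb$ is a simple bimodule, $\delta$ is surjective or zero. For $g=u(1+n)$ with $u\in\fs^\times$ and $n\in\fn$, we have
\[
b(gxg^{-1})=u\,(b(x)+\delta(n))\,u^{-1}.
\]
If $\delta$ is surjective we are in case (R). Take $b_0=0$; then $\fa'=\fs\oplus\ker\delta$ and the strips are unchanged. If $\delta=0$ we are in case (E) or (L), and $\fa'=\fs_{b_0}\oplus\fn$, where $\fs_{b_0}$ is the centralizer of $b_0$ in $\fs$.

In case (E), take $b_0$ to be a partial identity matrix of rank $r$. It joins $r$ copies of the tree $h_l$ to $r$ copies of the tree $h_j$, by one arrow each. This gives a new tree of multiplicity $r$, and $h_j,h_l$ remain with multiplicities $m_j-r,m_l-r$. Split each strip of type $l$ into the kernel of $b_0$ followed by its coordinate complement. Split each strip of type $j$ into the image followed by its coordinate complement. The algebra $\fs_{b_0}$ preserves kernel and image, so (S2) holds for the refined order.

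In case (L), take $b_0$ in nilpotent Jordan form. A Jordan block of size $p$ joins $p$ copies of $h_j$ by $p-1$ arrows into a new tree. Split each strip of type $j$ into pieces $(p,k)$, spanned by the $k$-th vectors, counted from the socle, of the Jordan blocks of size $p$. Order the pieces by increasing $k$ and then by decreasing $p$. The centralizer of $b_0$ is the sum of one matrix algebra for each $p$ and a radical that is strictly triangular for this order. So (S2) holds again.

In every case (S3) and the last assertion follow from the definition of $\fa'$.
\end{proof}

We fix these choices once and for all, and call the resulting stages the \emph{successors} of the given one. Since $\dim\fm$ drops, every chain of successors ends in a terminal stage.

\begin{proposition}\label{prop:open}
Let $x\in X$ be a point of a stage with $[\fa,x]=\fm$ and $\End(x)\subseteq\fa$. Then $x$ has a normal form.
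\end{proposition}

\begin{proof}
If $\fm=0$, then $x=h$ and $\fa=\End(h)$. Otherwise, case (L) cannot occur, because there the $\fb$-component of every $[\xi,x]$ with $\xi\in\fa$ has trace zero. So after conjugation $x$ lies in the affine space of a successor. If $\xi\in\fa$ and $[\xi,x]\in\fm'$, then $\xi\in\fa'$. Hence both hypotheses pass to this successor, and we conclude by induction on $\dim\fm$.
\end{proof}

\section{Homological construction of tree modules}\label{sec:homological}
\noindent In this section $Q$ has no loops.

\subsection{Nilpotent conormal spaces}
\begin{definition}
A representation $x$ is \emph{conormally nilpotent} if the nonunital subalgebra of $\End_\C(V)$ generated by the $x_a$ and the $\eta_a$, for $a\in Q_1$ and $\eta\in C(x)$, is nilpotent.
\end{definition}

For such an $x$ with $V\neq0$, there is a vertex $i$ for which
\[
S=\{v\in V_i\mid x_av=0\text{ and }\eta_av=0\text{ for all }a\in Q_1,\ \eta\in C(x)\}
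\]
is nonzero. This is a subrepresentation, and it is stable under $\End(x)$. Removing it is analogous to applying a crystal operator on Lusztig's nilpotent variety \cite{KS}, except that we remove what is killed by all conormal vectors at once.

Choose a graded complement $V'$ of $S$ and write
\[
x=\begin{pmatrix}0&\varepsilon\\0&x'\end{pmatrix},\qquad\fm=\{e\in R_\alpha\mid e_aV\subseteq S\text{ for all }a\}.
\]
As there are no loops, the elements of $\fm$ vanish on $S$.

\begin{lemma}\label{lem:dense}
Every $e\in\fm$ has the form $[\xi,x]$, where $\xi=\left(\begin{smallmatrix}\sigma&\tau\\0&\psi\end{smallmatrix}\right)\in\fg$ and $\psi\in\End(x')$.
\end{lemma}

\begin{proof}
Every $\eta\in C(x)$ kills $S$, so $\langle\eta,\fm\rangle=0$ and hence $\fm\subseteq[\fg,x]$. Write $e=[\xi,x]$. We claim that $\xi S\subseteq S$.

For $v\in S$ we have $x_a\xi v=\xi x_av-e_av=0$. Next take any $e'=[\xi',x]$ in $\fm$. Then
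\[
\xi e'=[\xi\xi',x]-e\xi',
\]
and $e\xi'\in\fm\subseteq[\fg,x]$. So $\langle\eta,\xi e'\rangle=0$ for all $\eta\in C(x)$ and $e'\in\fm$, which says that $\eta_a\xi S=0$ for all $a$. This proves the claim.

Thus $\xi$ is block triangular. Its lower block commutes with $x'$, because $e$ has image in $S$.
\end{proof}

\begin{lemma}\label{lem:quotient}
The quotient $x'$ is conormally nilpotent.
\end{lemma}

\begin{proof}
Put $E=\End(x')$ and
\[
K=\bigcap_{s(a)=i}\ker x'_a\subseteq V'_i,\qquad\Omega=\ker\Big(\bigoplus_{t(a)=i}V'_{s(a)}\xrightarrow{\ x'\ }V'_i\Big).
\]
Both spaces are stable under $E$. We view $\varepsilon$ as a map $\Omega\to S$ and let $\Omega_0$ be its kernel. For $\eta'\in C(x')$, the equation $\mu(x',\eta')=0$ at $i$ shows that $\eta'$ restricts to a map $\rho(\eta')\colon K\to\Omega$.

An element of $C(x)$ is a matrix $\left(\begin{smallmatrix}0&\zeta\\0&\eta'\end{smallmatrix}\right)$ with $\eta'\in C(x')$ and $\sum_a\varepsilon_a\eta'_a=\sum_a\zeta_ax'_a$. The last equation can be solved for $\zeta$ exactly when $\varepsilon\rho(\eta')=0$. So the image of $C(x)$ in $C(x')$ is the kernel $C_0$ of
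\[
\pi\colon C(x')\to\Hom(K,S),\qquad\eta'\mapsto\varepsilon\rho(\eta').
\]
In particular $C_0E=C_0$.

We claim that $EC_0=C(x')$, where $EC_0$ denotes the span of all products. We use two observations.
\begin{itemize}
\item By Lemma \ref{lem:dense}, every element of $\fm$ has the form $\sigma\varepsilon+\tau x'-\varepsilon\psi$ with $\psi\in E$. Restricting to $\Omega_0$, we see that every linear map $\Omega_0\to S$ has the form $\varepsilon\psi$.
\item The maps $\rho(\eta')\colon K\to\Omega_0$ with $\eta'\in C_0$ have no common kernel. Indeed, a vector in the common kernel is killed by $x$ and by $C(x)$, so it lies in $S\cap V'=0$.
\end{itemize}
Hence the maps $\pi(\psi\eta')=\varepsilon\psi\rho(\eta')$, for $\psi\in E$ and $\eta'\in C_0$, span $\Hom(K,S)$. Since $EC_0$ also contains $\ker\pi$, the claim follows.

Finally, consider a word in the $x'_a$ and in components of elements $\psi\eta'$ with $\eta'\in C_0$. Move each $\psi$ to the left. It commutes with $x'$, and it is absorbed by the first element of $C_0$ that it meets. The word becomes an element of $E$ times a word of the same length in $x'$ and $C_0$. The latter is induced by a word in $x$ and $C(x)$, so it vanishes when the length is large.
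\end{proof}

\begin{theorem}\label{thm:conormal}
Every conormally nilpotent representation has a normal form. If it is indecomposable, it is a tree module.
\end{theorem}

\begin{proof}
We use induction on $\dim V$. By Lemma \ref{lem:quotient}, we may assume that $x'$ is in normal form. Let $\fa$ be the algebra of all matrices $\left(\begin{smallmatrix}\sigma&\tau\\0&\psi\end{smallmatrix}\right)\in\fg$ with $\psi\in\End(x')$, and let $h=0\oplus x'$. Add $S$ to the strips of $x'$ as the earliest strip, belonging to a one-vertex tree of multiplicity $\dim S$.

Then $(\fa,\fm,h)$ is a stage containing $x$. We have $[\fa,x]=\fm$ by Lemma \ref{lem:dense}, and $\End(x)\subseteq\fa$ because $\End(x)$ preserves $S$. Now apply Proposition \ref{prop:open}.
\end{proof}

\subsection{Real roots}
\begin{proposition}\label{prop:real}
The indecomposable representation $x$ of a real root $\alpha$ is conormally nilpotent, and hence is a tree module.
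\end{proposition}

\begin{proof}
Choose reflections $s_{i_1},\dots,s_{i_n}$ that successively lower $\alpha$ to a coordinate vector $e_j$. None of the vectors $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}e_{i_k}$ is proportional to $\alpha$. So there is a $\lambda$ with $\lambda\cdot\alpha=0$ and $\lambda\cdot\gamma_k\neq0$ for all $k$. By (P2), for each $r\geq1$ the $\Pi^\lambda$-modules of dimension $r\alpha$ correspond to modules of dimension $re_j$. Hence they are all isomorphic.

By (P1) there is a $y$ with $\mu(x,y)=\lambda$. Let $\eta\in C(x)\otimes M_r(\C)$. The pairs $(x\otimes1,\,y\otimes1+z\eta)$ with $z\in\C$ are $\Pi^\lambda$-modules of dimension $r\alpha$, so the trace of any word in their components is independent of $z$. Taking the top coefficient in $z$, we find that every word in $x\otimes1$ and $\eta$ that involves $\eta$ has trace zero.

Nonempty words in $x$ alone also have trace zero, since $zx\cong x$ for $z\neq0$ by the uniqueness of the indecomposable. Powers of words are words, so all nonempty words in $x\otimes 1$ and $\eta$ are nilpotent.

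Now let $w$ be a word in $x$ and in components of $\eta^{(1)},\dots,\eta^{(r)}\in C(x)$, each occurring once and in this order. Put $\eta=\sum_k\eta^{(k)}\otimes E_{k,k+1}$, with indices modulo $r$. The corresponding word in $x\otimes1$ and $\eta$ is block diagonal, with $w$ as its first block. So $w$ is nilpotent.

The algebra generated by $x$ and $C(x)$ is therefore spanned by matrices of trace zero. In characteristic zero such an algebra is nilpotent.
\end{proof}

\section{Counting tree modules via geometric methods}\label{sec:geometric}
\noindent In this section $\alpha$ is an indivisible root of Schur level one, and $d=1-\langle\alpha,\alpha\rangle$. The set $\cU\subseteq R_\alpha$ of indecomposables is then the Schurian locus, which is open. Chow groups and cohomology have rational coefficients.

\subsection{The reduction tree}
The \emph{initial stage} is $(\fg,R_\alpha,0)$, with a one-vertex tree of multiplicity $\alpha_i$ for each $i\in Q_0$. We consider only this stage and its iterated successors. At each of them, by induction, every isomorphism between points of $X$ lies in $\fa^\times$. This has two consequences: the terminal stages are normal forms, and distinct terminal stages give nonisomorphic representations.

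The \emph{weight} of a terminal stage is the sum of the sizes $m_j$ of the blocks in the steps of type (L) leading to it. It counts the eigenvalues that were set to zero. We will prove the following graded form of Theorem B(1).

\begin{theorem}\label{thm:count}
For each $i$, at least $c_i$ terminal stages of weight $i$ are indecomposable. In particular $t_Q(\alpha)\geq a_\alpha(1)$.
\end{theorem}

For an $H$-stable closed subscheme $Y\subseteq X$ write $Y^\circ=Y\cap\cU$. The group $H$ acts freely on $Y^\circ$, so the quotient is an algebraic space. Its Chow groups $A_i(Y^\circ/H)$ agree with the equivariant Chow groups of $Y^\circ$, up to a shift of degree by $\dim H$ \cite{EG}. They are generated by the $H$-stable subvarieties of $Y^\circ$, and the relations are the divisors of invariant rational functions on such subvarieties.

\begin{lemma}\label{lem:lower}
At the initial stage, $\dim A_i(\cU/H)\geq c_i$.
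\end{lemma}

\begin{proof}
Choose an integral $\lambda$ with $\lambda\cdot\alpha=0$ and $\lambda\cdot\beta\neq0$ for $0<\beta<\alpha$. The variety $M_\lambda=\mu^{-1}(\lambda)/H$ is smooth of dimension $2d$, and $\dim H^{2d-2i}(M_\lambda)=c_i$ by \cite{CBV}. Its cohomology is pure; see \cite{CBV} and \cite[Theorem B.1]{HLRV}.

By (P1), the projection $\mu^{-1}(\lambda)\to R_\alpha$ has image $\cU$. Its fibres are affine spaces under $C(x)$, which has constant dimension $d$ on $\cU$. So it is an affine bundle over $\cU$, and $H^*_H(\cU)\cong H^*(M_\lambda)$ is pure.

Restriction from a smooth variety to an open subset is surjective on the lowest weight part of cohomology \cite{De71}. Applied to finite-dimensional approximations of the Borel construction, this shows that $H^*_H(R_\alpha)\to H^*_H(\cU)$ is surjective. The source is spanned by algebraic classes. Hence the cycle map $A_i(\cU/H)\to H^{2d-2i}(M_\lambda)$ is surjective.
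\end{proof}

\subsection{Divisors of invariant functions}
The main point is that an invariant function cannot vanish or blow up along a divisor of decomposable representations.

\begin{lemma}\label{lem:divisor}
Let $Z\subseteq X$ be a closed irreducible $H$-stable subvariety that meets $\cU$, and let $f$ be a nonzero invariant rational function on $Z$. Then every component of $\operatorname{div}(f)$ meets $\cU$.
\end{lemma}

\begin{proof}
Suppose that some component consists of decomposable representations. The group $H$ acts on the normalization $\widetilde Z$. Over the given component there is an $H$-stable prime divisor $D\subset\widetilde Z$ along which $f$ has order $m\neq0$.

A decomposable point of $X$ commutes with an idempotent $p\neq0,1$ of $\fa$. It is therefore fixed by the torus $T_p=\{1-p+zp\mid z\in\C^\times\}$, and so are its finitely many preimages in $\widetilde Z$. The algebra $\fa$ has only finitely many conjugacy classes of idempotents. So for one such torus $T$, some irreducible component $F_0$ of $D^T$ has $HF_0$ dense in $D$.

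Choose $u\in F_0$ at which $\widetilde Z$ and $D$ are smooth, and through which no other component of the divisor of $f$ passes. This is possible because these conditions define a dense $H$-stable open subset of $D$. The leading term of $f$ is a nonzero $T$-invariant vector in the $m$-th power of the conormal line of $D$ at $u$. Hence $T$ acts trivially on that line.

The fixed locus $\widetilde Z^T$ is smooth at $u$, with tangent space $(T_u\widetilde Z)^T$. So its component $F$ through $u$ contains $F_0$ and is not contained in $D$. The closure of $HF$ is irreducible and strictly contains $D$, so it is all of $\widetilde Z$. Then the general point of $Z$ is decomposable, a contradiction.
\end{proof}

For every $H$-stable closed subscheme $Y\subseteq X$, Lemma \ref{lem:divisor} shows that taking closures respects rational equivalence. This gives a homomorphism
\[
\operatorname{cl}\colon A_*(Y^\circ/H)\to A^H_*(Y),\qquad[Z]\mapsto[\overline Z].
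\]
It is injective, because restriction to $Y^\circ$ is a left inverse.

\begin{proposition}\label{prop:loop}
Suppose that the next step at a stage has type (L) and size $m$. Let $Y\subseteq X$ be the locus where $b$ is nilpotent. Then there is an injection $A_i(X^\circ/H)\to A_{i-m}(Y^\circ/H)$ for every $i$.
\end{proposition}

\begin{proof}
The coefficients $f_1,\dots,f_m$ of the characteristic polynomial of $b$ are invariant functions on $X$. They form a regular sequence defining $Y$. Let $\gamma$ be the composite of the Gysin maps obtained by intersecting successively with the principal divisors $f_k=0$. It is defined both on $A_*(X^\circ/H)$ and on $A^H_*(X)$.

Each of these Gysin maps commutes with $\operatorname{cl}$. Indeed, if $f_k$ vanishes on a subvariety $Z$, then $[Z]$ and $[\overline Z]$ both map to zero. Otherwise $[\overline Z]$ maps to $\operatorname{div}(f_k|_{\overline Z})$, which is the closure of $\operatorname{div}(f_k|_Z)$ by Lemma \ref{lem:divisor}.

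Since $\operatorname{cl}$ is injective, it remains to show that $\gamma$ is injective on $A^H_*(X)$. Every class there has the form $c\cap[X]$ with $c\in H^*_H(\mathrm{pt})$, and it is sent to $c\cap[Y]$.

We may compute with the Levi subgroup $L=\fs^\times/\C^\times$, which fixes $h$ and acts linearly. The variety $Y$ is the product of $\fm'$ and the nilpotent cone of $M_m(\C)$. It is $L$-equivariantly contractible, and it is rationally smooth by \cite{BM}. So cap product with $[Y]$ identifies $H^*_L(\mathrm{pt})=H^*_L(Y)$ with the equivariant Borel--Moore homology of $Y$. In particular $c\cap[Y]\neq0$ for $c\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For a stage $\Sigma$ put $n_i(\Sigma)=\dim A_i(X^\circ/H)$. Let $\Sigma'$ be the successor belonging to an orbit $O\subseteq\fb$, with affine space $X'$ and group $H'$. Then $b^{-1}(O)=H\times_{H'}X'$, so its indecomposable part has quotient $X'^\circ/H'$.

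In cases (R) and (E), finitely many such sets stratify $X$. In case (L), they stratify the locus $Y$ of Proposition \ref{prop:loop}. The localization sequence for Chow groups therefore gives
\[
n_i(\Sigma)\leq\sum_{\Sigma'}n_i(\Sigma')\ \text{ in cases (R), (E)},\qquad
n_i(\Sigma)\leq\sum_{\Sigma'}n_{i-m}(\Sigma')\ \text{ in case (L)}.
\]
At a terminal stage, $n_i=1$ if $i=0$ and $h$ is indecomposable, and $n_i=0$ otherwise. So $\dim A_i(\cU/H)$ is at most the number of indecomposable terminal stages of weight $i$. Lemma \ref{lem:lower} finishes the proof.
\end{proof}

\section{Applications, examples and discussion}\label{sec:applications}
\subsection{Ringel's question}
The Weyl group acts on lifts, even where it does not act on representations.

\begin{lemma}\label{lem:weyl}
Let $Q$ have no loops, and let $\alpha$ and $w\alpha$ be roots with $w\in W$. There is a bijection between the lifts of $\alpha$ and those of $w\alpha$ that commutes with deck transformations and preserves real roots.
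\end{lemma}

\begin{proof}
The vertices of $\tQ$ over a vertex $i$ are pairwise nonadjacent, so their reflections commute. Their product $\tilde s_i$ acts on finitely supported vectors, and only finitely many factors act nontrivially on any one vector. It commutes with deck transformations and lifts $s_i$.

A product of such maps lifting $w$ permutes the positive and negative roots of $\tQ$, and preserves real roots. A root that pushes down to $\alpha$ or $w\alpha$ is necessarily positive.
\end{proof}

A finite subtree $T\subset\tQ$ defines a real root, with entry one at each of its vertices. Write $\beta(T)$ for its pushdown. Each edge of $T$ is labelled by an arrow of $Q$, and the number $n_a(T)$ of edges labelled $a$ is invariant under deck transformations.

\begin{lemma}\label{lem:thin}
Let $Q$ have no loops, and let $\alpha$ be a fundamental root whose support has no simple edge. Then there are subtrees $T,T'\subset\tQ$ with $\beta(T)=\beta(T')=\alpha$ that do not differ by a deck transformation.
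\end{lemma}

\begin{proof}
Replace $Q$ by the support of $\alpha$, which has at least two vertices. Let $T$ be a subtree with $\beta=\beta(T)\leq\alpha$. Call $i\in Q_0$ \emph{saturated} if $T$ contains every vertex over $i$ that is adjacent to $T$. We first prove the following.

\smallskip
$(\ast)$ \emph{There is no nonempty set $I$ of pairwise nonadjacent saturated vertices such that $\beta_j=\alpha_j$ for every neighbour $j$ of $I$.}
\smallskip

Suppose that $I$ is such a set. Let $J$ be its set of neighbours, and put $m_j=\sum_{i\in I}m_{ij}\geq2$ for $j\in J$. The edges of $T$ between vertices over $I$ and vertices over $J$ form a nonempty forest. It has $\sum_Jm_j\alpha_j$ edges and at most $\sum_I\beta_i+\sum_J\alpha_j$ vertices. As $\alpha$ is fundamental, we get the contradiction
\[
\sum_J(m_j-1)\alpha_j<\sum_I\beta_i\leq\sum_I\alpha_i\leq\frac12\sum_Jm_j\alpha_j\leq\sum_J(m_j-1)\alpha_j.
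\]

Now take a maximal nonempty $T$ with $\beta\leq\alpha$, and let $I=\{i\mid\beta_i<\alpha_i\}$. Every $i\in I$ is saturated. If $\beta_i=0$, saturation forces $\beta_j=0$ for all neighbours $j$ of $i$, and connectedness then gives $T=\emptyset$. So all $\beta_i$ are positive.

If two vertices of $I$ were adjacent, then $T$ would contain an infinite path whose labels alternate between two arrows joining them. So the vertices of $I$ are pairwise nonadjacent, and $(\ast)$ gives $I=\emptyset$. Thus $\beta(T)=\alpha$.

It remains to find $T'$. Suppose first that $n_a(T)\neq n_{a'}(T)$ for two arrows $a,a'$ joining the same pair of vertices. Interchanging $a$ and $a'$ is an automorphism of the underlying graph of $Q$. A lift of it carries $T$ to a subtree $T'$ with different label counts.

Otherwise, take a leaf $v$ of $T$, lying over $i$ and attached by an edge labelled $a$. By $(\ast)$ applied to $I=\{i\}$, the vertex $i$ is not saturated. So $n_{a'}(T)<\alpha_j$ for some neighbour $j$ of $i$ and some arrow $a'$ joining $i$ and $j$. In the present case this holds for all such arrows, so we may take $a'\neq a$. Remove $v$, and attach a new vertex over $i$ by an edge labelled $a'$. The resulting $T'$ again has different label counts.
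\end{proof}

\begin{theorem}\label{thm:ringel}
Let $Q$ have no loops. If $\alpha$ is a real root, then $t_Q(\alpha)=1$. If $\alpha$ is conjugate to a fundamental root whose support has no simple edge, then $t_Q(\alpha)\geq2$. In particular, Theorem A holds.
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{prop:real}. For the second, Lemmas \ref{lem:thin} and \ref{lem:weyl} give two lifts of $\alpha$ that are real roots and do not differ by a deck transformation. Each carries a tree module, by Proposition \ref{prop:real} applied to a finite subtree of $\tQ$. Now use \eqref{eq:cover}.
\end{proof}

\subsection{Kinser's question}
\begin{lemma}\label{lem:two}
If the underlying graph of $Q$ is a tree, then every root with entries at most two is indivisible and has Schur level one.
\end{lemma}

\begin{proof}
A vector with connected support and all nonzero entries equal to two has $\langle\alpha,\alpha\rangle=4$, so it is not a root. This gives indivisibility.

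Let $x$ be indecomposable but not Schurian. Choose a nonzero nilpotent endomorphism $\phi$ whose support $P\subseteq Q_0$ is minimal. For $i\in P$ the space $V_i$ is a plane, and $L_i=\ker\phi_i=\operatorname{im}\phi_i$ is a line.

If an arrow $a$ satisfies $x_a\phi=0$, then the restriction of $\phi$ to either side of $a$, extended by zero, is again an endomorphism. By minimality, $P$ is therefore connected, and $x_a\phi\neq0$ for every arrow $a$ inside $P$. Such an $x_a$ is invertible, since its kernel is $\phi$-stable and does not contain $L_{s(a)}$. As $P$ is a tree, we can choose complements $L'_i$ of the $L_i$ that are matched by these isomorphisms.

Arrows entering $P$ have image in the lines $L_i$, and arrows leaving $P$ kill them. Each component of the complement of $P$ is attached to $P$ by exactly one arrow. So $x$ is the direct sum of two nonzero subrepresentations. One consists of the $L_i$ and the components attached by entering arrows. The other consists of the $L'_i$ and the components attached by leaving arrows. This is a contradiction.
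\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Theorem \ref{thm:count}. For a real lift $\beta$ we have $t_{\tQ}(\beta)=1=a_\beta(1)$ by Proposition \ref{prop:real}. So (2) follows from (1) and \eqref{eq:cover}. If the entries of $\alpha$ are at most two, so are those of its lifts, and (3) follows from (2) and Lemma \ref{lem:two}.

For (4), the lifts of $\alpha_0$ are subtrees of $\tQ$ and hence real roots. Up to deck transformations they correspond to the spanning trees of the support of $\alpha_0$. By Lemma \ref{lem:weyl}, the lifts of $\alpha$ are also real and equally numerous. So every term in both sums of \eqref{eq:cover} equals one.
\end{proof}

\begin{example}
For the quiver $1\rightrightarrows2\rightrightarrows3$, consider the imaginary root $(1,3,1)=s_2(1,1,1)$. The simple representation at the middle vertex is both a submodule and a quotient of every representation of this dimension, so the root is not Schur. By Theorem B(4) it has exactly four tree modules, and so does every other root in its infinite Weyl group orbit.
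\end{example}

\begin{example}
Suppose that $\alpha$ is a root on a connected quiver with at least one arrow, and that $\alpha_{s(a)}=1$ for every arrow $a$. This includes configurations of $n$ lines in $\C^r$, for arbitrary $n$ and $r$. An indecomposable of dimension $\alpha$ is generated by its one-dimensional vertex spaces, and a nilpotent endomorphism kills those. So $\alpha$ has Schur level one, and Theorem \ref{thm:count} applies.
\end{example}

\subsection{What remains open}\label{sec:open}
By \eqref{eq:cover}, Kinser's question reduces to quivers whose underlying graph is a tree. For a tree the covering argument behind Theorem A gives nothing. Its imaginary roots that are neither Schur nor isotropic are the main open case of Ringel's question.

The proof of Theorem \ref{thm:count} needs the indecomposables to form an open set, and the theorem fails without a hypothesis of this kind. Take the real root $(3;2,2,1,1)$ of the four-subspace quiver. Its indecomposable consists of two distinct planes in $\C^3$ and two distinct lines outside them, such that the span of the lines contains the intersection of the planes. If the arrows of the two planes are reduced first, both become coordinate planes. In any such basis the two lines create a cycle in the coefficient quiver, so no terminal stage is indecomposable.

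This module is nevertheless a tree module, by Proposition \ref{prop:real}, in a basis adapted to its conormal space. A general answer to either question would have to combine that choice of basis with the specialization of parameters in Section \ref{sec:geometric}.

\end{document}
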